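\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Consistency of Bayesian Spanning Forest Clustering:\\
A Proof by Changing One Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bayesian spanning forest model clusters data through a latent forest,
without specifying a distribution for each cluster. Zheng, Duan and Roy showed
that its posterior concentrates on the true partition under a separation
condition, even if the model is misspecified. Their proof compares Laplacian
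determinants over all candidate partitions. This article gives a short
elementary proof of the same theorem. Under the separation condition, a forest
that induces a wrong partition becomes much more probable when a single edge is
removed or added, and at most $n^2$ forests can be turned into any given one in
this way. The argument uses no linear algebra. It needs neither a symmetric
kernel nor a restriction on the number of clusters, and it replaces exponential
separation by polynomial separation. Additionally, a finer count of the same
moves gives a finite-sample bound that is sharp up to a constant factor.
\end{abstract}

\noindent\textit{Keywords:} Growing number of clusters; Misspecified model;
Posterior consistency; Rooted spanning forest; Switching method.

\section{Introduction}

Model-based clustering treats the grouping of observations as an inference
problem, so that an estimated partition comes with a measure of uncertainty.
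Whether the inference is right in large samples depends heavily on the model.
Dirichlet process and Pitman--Yor mixtures with fixed hyperparameters are
inconsistent for the number of clusters \citep{miller2013,miller2014}. Finite
mixtures fail in the same respect when the component family is slightly
misspecified \citep{cai2021}.

The Bayesian spanning forest (BSF) model of \citet{duan2024} dispenses with
component distributions. Each observation either starts a cluster or is
generated from another observation, and the clusters are the trees of the
resulting forest. \citet{duan2024} studied consistency for data drawn from this
model. \citet[Theorem~3.4]{zheng2024} then proved consistency for any data law
under which the clusters are well separated with probability tending to one.
Their proof, the only one we know, first sums out the trees by the matrix-tree
theorem. It compares each candidate partition with the truth through their
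common refinement, and bounds the resulting ratios of determinants by a series
of matrix and eigenvalue inequalities. It then sums over as many as $K^n$
partitions with $K$ clusters, treating separately the cases in which $K$ is too
small, correct, or too large.

Closely related measures on rooted forests have been studied in probability
\citep{avena2018}. Using loop-erased random walks, \citet{avena2022} found when
the two-point correlations of the induced partition detect two equal
communities with constant edge weights. \citet{avena2024} obtained detection
results for several other graph families.

This article proves the theorem of \citet{zheng2024} without summing out the
trees. A forest can give the wrong partition in only two ways: it has an edge
between two true clusters, or it has two roots in one true cluster. In the
first case we remove the edge, and in the second we join the roots. Under
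separation, either change raises the posterior weight by a large factor, and it
can be undone in at most $n^2$ ways. Wrong forests therefore have little total
mass. The two moves are classical, and appear for instance in the proof of
Cayley's formula by \citet{pitman1999}. Bounding a set by counting local
modifications and their inverses is the switching method; see
\citet{fack2007} and \citet{hasheminezhad2010}. What is new here is the
application to the BSF posterior, which makes three contributions.
\begin{enumerate}
\item We obtain a self-contained proof of the consistency theorem. It consists
of Section~\ref{sec:one-edge} and the few lines after Theorem~\ref{thm:main}.
\item We remove the assumptions that the kernel is symmetric and that the
number of clusters is $o(\sqrt n)$, and we show that polynomial separation is
enough.
\item We give a sharper finite-sample bound, together with an example that
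matches it. Neither is needed for the consistency theorem.
\end{enumerate}

\section{Graphical model-based clustering}

\subsection{Notation}

Let $y^{(n)}=(y_1,\ldots,y_n)$ be the data and let $[n]=\{1,\ldots,n\}$.
Partitions of $[n]$ are unordered. A \emph{forest} $F$ is a collection of
disjoint rooted trees whose nodes cover $[n]$. Following \citet{duan2024}, we
give the roots an auxiliary parent $0$, so that $F$ is determined by listing
the parent $p_F(i)\in\{0,1,\ldots,n\}\setminus\{i\}$ of each node $i$. We write
$K(F)$ for the number of trees and $\mathcal V(F)$ for the partition of $[n]$
into their node sets.

\subsection{Posterior under the Bayesian spanning forest model}

The model has a root kernel $r>0$, a leaf kernel $f\ge0$ and a prior parameter
$\lambda_n>0$, all of which may depend on $n$. In the likelihood, a root $i$
contributes $r(y_i)$, and a node $i$ with parent $j\in[n]$ contributes
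$f(y_i\mid y_j)$. Set
\[
q_i=\lambda_n r(y_i),\qquad f_{ij}=f(y_i\mid y_j).
\]
The prior in \citet[Section~2.3]{zheng2024} gives mass proportional to
$\lambda_n^K$ to each ordered list of $K$ rooted trees that partition $[n]$.
A forest with $K$ trees can be listed in $K!$ orders. Its posterior probability
is therefore $w(F)/Z$, where
\begin{equation}\label{eq:weight}
w(F)=K(F)!\prod_{i:\,p_F(i)=0}q_i\prod_{i:\,p_F(i)\neq0}f_{i,p_F(i)},
\qquad Z=\sum_F w(F).
\end{equation}
The forest with no edges has positive weight, so $Z>0$. The integrated
posterior of the clustering $\mathcal V_n=\mathcal V(F)$ is
\[
\Pi(\mathcal V_n=\mathcal V\mid y^{(n)})
=\frac1Z\sum_{F:\,\mathcal V(F)=\mathcal V}w(F).
\]

\section{Problem setup and main results}

\subsection{Label oracle}

For each $n$, fix an oracle partition $\mathcal V_n^0$ of $[n]$ into $K_{0,n}$
nonempty clusters, and let $P_0^{(n)}$ be the law of the data. Both are
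arbitrary; in particular, the observations may be dependent. We write $i\sim j$
when $i$ and $j$ lie in the same oracle cluster. A forest $F$ is \emph{correct}
if $\mathcal V(F)=\mathcal V_n^0$, and \emph{wrong} otherwise. The posterior is
\emph{consistent} if
\[
\mathbb E_{P_0^{(n)}}\bigl[\Pi(\mathcal V_n\neq\mathcal V_n^0\mid y^{(n)})\bigr]
\longrightarrow0\qquad\text{as }n\to\infty.
\]

\subsection{Main results}

We measure separation by the two ratios
\[
\alpha_n=\max_{i\not\sim j}\frac{f_{ij}}{q_i},
\qquad
\beta_n=\max_{i\sim j,\ i\neq j}\frac{q_i}{f_{ij}}.
\]
The maxima run over ordered pairs, a maximum over the empty set is $0$, and
$q_i/0=\infty$. The following deterministic bound is proved in
Section~\ref{sec:one-edge}.

\begin{lemma}\label{lem:key}
For every $n$ and every $y^{(n)}$,
\[
\Pi(\mathcal V_n\neq\mathcal V_n^0\mid y^{(n)})\le n^3\max(\alpha_n,\beta_n).
\]
\end{lemma}

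We now recall the hypotheses of \citet{zheng2024}. The first concerns the root
kernel.

\begin{assumption}\label{ass:root}
There are constants $C_1,C_2>0$ and numbers $\delta_n>0$ such that, for all
large $n$, $C_1\delta_n\le r(y_i)\le C_2\delta_n$ for every $i\in[n]$.
\end{assumption}

The second concerns separation. Given positive constants
$\phi=(c_1,c_2,\iota_1,\iota_2)$, let $\mathcal D_\phi^{(n)}$ be the set of
samples $y^{(n)}$ that satisfy
\begin{align*}
\frac{f_{ij}}{\delta_n\lambda_n}&\le c_1(K_{0,n}-1+\iota_1)^{-n}
&&\text{for all } i\not\sim j,\\
\frac{\delta_n\lambda_n}{f_{ij}}&\le c_2(K_{0,n}+1+\iota_2)^{-n}
&&\text{for all distinct } i\sim j.
\end{align*}
The next result is their Theorem~3.4, without their further assumptions that
$K_{0,n}=o(\sqrt n)$ and that $f$ is symmetric.

\begin{theorem}[Clustering consistency]\label{thm:main}
Under Assumption~\ref{ass:root}, the posterior is consistent whenever
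$P_0^{(n)}(y^{(n)}\notin\mathcal D_\phi^{(n)})\to0$ for some fixed $\phi$.
\end{theorem}

\begin{proof}
Let $n$ be large and $y^{(n)}\in\mathcal D_\phi^{(n)}$. If $K_{0,n}=1$, then
$\alpha_n=0$; otherwise $K_{0,n}-1+\iota_1\ge1+\iota_1$. In both cases,
Assumption~\ref{ass:root} gives
\[
\alpha_n\le\frac{c_1}{C_1}(1+\iota_1)^{-n},\qquad \beta_n\le c_2C_2\,2^{-n}.
\]
We apply Lemma~\ref{lem:key} on $\mathcal D_\phi^{(n)}$ and bound the posterior
probability by $1$ elsewhere:
\[
\mathbb E_{P_0^{(n)}}\bigl[\Pi(\mathcal V_n\neq\mathcal V_n^0\mid y^{(n)})\bigr]
\le n^3\Bigl\{\frac{c_1}{C_1}(1+\iota_1)^{-n}+c_2C_2\,2^{-n}\Bigr\}
+P_0^{(n)}\bigl(y^{(n)}\notin\mathcal D_\phi^{(n)}\bigr)\longrightarrow0.
\qedhere
\]
\end{proof}

\begin{remark}
If Assumption~\ref{ass:root} holds only with probability tending to one, it
suffices to add the exceptional probability to the last display.
\end{remark}

\subsection{Polynomial separation}

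Lemma~\ref{lem:key} already shows that the exponential rates in
$\mathcal D_\phi^{(n)}$ are more than is needed: it is enough that
$n^3\max(\alpha_n,\beta_n)\to0$ in probability. The factor $n^3$ can be reduced
by the finer count in Section~\ref{sec:all-moves}.

\begin{theorem}[Finite-sample bound]\label{thm:sharp}
For every $n$ and every $y^{(n)}$,
\[
\Pi(\mathcal V_n\neq\mathcal V_n^0\mid y^{(n)})\le
B_n:=n\alpha_n+K_{0,n}(K_{0,n}+1)\beta_n.
\]
In particular, the posterior is consistent if $B_n\to0$ in
$P_0^{(n)}$-probability.
\end{theorem}

\section{Concrete examples}

\subsection{Gaussian leaf kernel}

Let $f_{ij}=\zeta(\sigma_n)\exp\{-d_{ij}^2/(2\sigma_n^2)\}$, where $d_{ij}$ is
the distance between $y_i$ and $y_j$ and $\zeta(\sigma_n)$ is a normalizing
constant. For two or more clusters, membership in $\mathcal D_\phi^{(n)}$
forces a gap of order at least $n\sigma_n^2$ between the squared distances
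across and within clusters. A gap of order $\sigma_n^2\log n$ suffices.

\begin{corollary}
Let Assumption~\ref{ass:root} hold. Suppose that, with probability tending to
one, $d_{ij}^2\ge a_n$ for all $i\not\sim j$ and $d_{ij}^2\le b_n$ for all
$i\sim j$. If $(a_n-b_n)/\sigma_n^2-12\log n\to\infty$, then the choice
$\delta_n\lambda_n=\zeta(\sigma_n)\exp\{-(a_n+b_n)/(4\sigma_n^2)\}$ makes the
posterior consistent.
\end{corollary}

\begin{proof}
On the stated event,
$\max(\alpha_n,\beta_n)\le\max(C_1^{-1},C_2)\exp\{-(a_n-b_n)/(4\sigma_n^2)\}$.
This is $o(n^{-3})$, so Lemma~\ref{lem:key} applies.
\end{proof}

\begin{remark}
In the example of \citet{miller2013}, the data are i.i.d.\ $\mathrm N(0,1)$ and
form one cluster. With $r\equiv1$ and $\sigma_n=1$, \citet{zheng2024} obtain
consistency by taking $\lambda_n$ of order $3^{-n}$. In fact any
$\lambda_n=o(n^{-4})$ works. The tail bound $P(|y_i|>t)\le t^{-1}e^{-t^2/2}$
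shows that $\max_i|y_i|\le\sqrt{2\log n}$ with probability tending to one. On
that event $f_{ij}\ge(2\pi)^{-1/2}n^{-4}$, and hence
$B_n=2\beta_n\le2\sqrt{2\pi}\,n^4\lambda_n$.
\end{remark}

\subsection{Block-constant leaf kernel}

The next example, proved in Section~\ref{sec:all-moves}, shows that both terms
of $B_n$ have the right order. It arises from a Gaussian kernel when the oracle
clusters are point masses at the vertices of a regular simplex.

\begin{proposition}\label{prop:block}
Suppose that $K_{0,n}\ge2$, that every oracle cluster has at least two nodes,
and that $r$ is constant. Suppose also that $f_{ij}$ takes one positive value
within clusters and one value across clusters. Then
\[
\frac{B_n}{2+B_n}\le\Pi(\mathcal V_n\neq\mathcal V_n^0\mid y^{(n)})\le B_n.
\]
\end{proposition}

\section{Proofs and useful techniques}

In this section the data are fixed, and we write $\alpha$, $\beta$ and $K_0$
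for $\alpha_n$, $\beta_n$ and $K_{0,n}$. We may assume $\beta<\infty$, since
the upper bounds are trivial otherwise.

\subsection{Changing one edge}\label{sec:one-edge}

If node $i$ has parent $j\in[n]$, we can \emph{cut} this edge, which makes $i$
a root. Conversely, if $i$ is a root and $j$ lies in another tree, we can
\emph{graft} $i$ onto $j$ by making $j$ its parent; this creates no cycle. The
two moves undo each other. If $H$ is obtained from $G$ by cutting the edge
between $i$ and its parent $j$, then $K(H)=K(G)+1$, and \eqref{eq:weight} gives
\begin{equation}\label{eq:move}
f_{ij}\,w(H)=K(H)\,q_i\,w(G).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
To each wrong forest $F$ we assign one forest $F'$, making any choices
arbitrarily.

\smallskip
\noindent\textit{Case 1: some node $i$ has a parent $j\in[n]$ with
$j\not\sim i$.} Cut this edge to obtain $F'$. By \eqref{eq:move},
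\[
w(F)=\frac{f_{ij}}{K(F')\,q_i}\,w(F')\le\alpha\,w(F').
\]

\noindent\textit{Case 2: there is no such node.} Then every tree lies inside an
oracle cluster. Since $F$ is wrong, some oracle cluster contains two trees,
with roots $i\sim j$. Graft $i$ onto $j$ to obtain $F'$. By \eqref{eq:move},
\[
w(F)=\frac{K(F)\,q_i}{f_{ij}}\,w(F')\le n\beta\,w(F').
\]

In both cases, $F$ is recovered from $F'$ by naming the node $i$ and its former
parent $p_F(i)$, and there are $n$ possibilities for each. Every forest is thus
assigned to at most $n^2$ wrong forests, so
\[
\sum_{F\text{ wrong}}w(F)
\le n\max(\alpha,\beta)\sum_{F\text{ wrong}}w(F')
\le n^3\max(\alpha,\beta)\,Z.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
\citet{duan2024} place the prior $\lambda_n^K$ on unordered forests, which
removes the factorial from \eqref{eq:weight}. The factor $K(H)$ in
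\eqref{eq:move} then becomes $1$. The proof used only that this factor lies
between $1$ and $n$, so Lemma~\ref{lem:key} and Theorem~\ref{thm:main} hold for
that prior as well.
\end{remark}

\subsection{Counting all cuts and grafts}\label{sec:all-moves}

The sharper bound comes from using every available move instead of one move per
forest. Below, $\Pi$ and $\mathbb E$ denote probability and expectation for a
forest $F$ drawn from the posterior, and $K=K(F)$. For $i\neq j$, let $A_{ij}$
be the event that $i$ is a root and $j$ lies in another tree. Cutting is a
bijection from $\{p_F(i)=j\}$ onto $A_{ij}$, so summing \eqref{eq:move} gives
\begin{equation}\label{eq:identity}
q_i\,\Pi(p_F(i)=j)=f_{ij}\,\mathbb E\bigl[K^{-1}\mathbf 1_{A_{ij}}\bigr].
\end{equation}
This is a variant of Kirchhoff's classical formula for the edge probabilities
of a random spanning tree \citep[see][]{burton1993}.

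\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
As in Section~\ref{sec:one-edge}, a wrong forest has an edge between two oracle
clusters or two roots in one oracle cluster. We bound the two probabilities in
turn.

First, at most $Kn$ of the events $A_{ij}$ occur. By \eqref{eq:identity}, the
probability of an edge between oracle clusters is therefore at most
\[
\sum_{i\not\sim j}\Pi(p_F(i)=j)
\le\alpha\,\mathbb E\Bigl[K^{-1}\sum_{i\neq j}\mathbf 1_{A_{ij}}\Bigr]
\le n\alpha.
\]

Second, let $V$ be an oracle cluster, let $R_V$ be the number of roots in $V$,
and set $X_V=\max(R_V-1,0)$. For each $j\in V$, the event $A_{ij}$ occurs for
at least $X_V$ nodes $i\in V$. Summing \eqref{eq:identity} over distinct
$i,j\in V$, and noting that each node has only one parent, we get
\[
|V|\,\mathbb E[X_V/K]
\le\sum_{i,j\in V,\ i\neq j}\mathbb E\bigl[K^{-1}\mathbf 1_{A_{ij}}\bigr]
\le\beta\sum_{i,j\in V,\ i\neq j}\Pi(p_F(i)=j)\le\beta\,|V|.
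\]
Hence $X=\sum_V X_V$ satisfies $\mathbb E[X/K]\le K_0\beta$. Since
$K\le K_0+X$, we have $X/K\ge1/(K_0+1)$ whenever $X\ge1$. By Markov's
inequality, the probability of two roots in one oracle cluster is
$\Pi(X\ge1)\le K_0(K_0+1)\beta$.

Adding the two bounds gives $B_n$. The statement on consistency follows by
bounded convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
The upper bound is Theorem~\ref{thm:sharp}. For the lower bound, let $W>0$ be
the total weight of the correct forests.

In a correct forest, there are $\sum_V(n-|V|)=(K_0-1)n$ ways to graft a root
onto a node of another cluster. By \eqref{eq:move}, each multiplies the weight
by $\alpha/K_0$. The result has a unique edge between clusters, so it
determines the original forest and the move. The forests obtained in this way
have total weight $(K_0-1)n\alpha W/K_0\ge n\alpha W/2$.

In a correct forest, there are also $|V|-1$ ways to cut an edge inside a
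cluster $V$, and each multiplies the weight by $(K_0+1)\beta$. If the two
resulting trees have sizes $s$ and $|V|-s$, they can be rejoined by a graft in
exactly $(|V|-s)+s=|V|$ ways. The forests obtained by one cut therefore have
total weight
\[
(K_0+1)\beta W\sum_V\frac{|V|-1}{|V|}\ge\frac{K_0(K_0+1)\beta W}{2}.
\]
The two families consist of wrong forests, and they are disjoint because they
have different numbers of trees. The posterior odds of a wrong partition are
thus at least $B_n/2$, which is the claimed lower bound.
\end{proof}

\section{Discussion}

The exponential rates in the original theorem pay for a union bound over
partitions. When each forest is compared with a neighbor, only a polynomial
number of moves has to be counted, and the determinants are no longer needed.
Several questions remain. First, $\beta_n$ is small only if every pair in a
cluster has a large kernel value, and it would be useful to have sharp bounds
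for elongated clusters held together by chains of close points. Second, a
suitable $\lambda_n$ still depends on the oracle, and we have not studied
hyperpriors that might select it from the data. Third, our bounds concern exact
recovery. For overlapping clusters, one would instead like to control the
proportion of misclassified points.

\end{document}
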